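\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Br}{\mathbf{\Sigma}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\HFhat}{\widehat{\operatorname{HF}}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\title{Genus one open books with non-diffuse fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Watson proved that an L-space admitting a genus one open book with connected binding has non-left-orderable fundamental group. We show that this group, if non-trivial, is not even diffuse in the sense of Bowditch. The corresponding statement for arbitrary L-spaces is false. We also show that the fundamental group of a Seifert fibred L-space, if non-trivial, does not have unique products.
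\end{abstract}

\maketitle

An element $x$ of a finite subset $F$ of a group $G$ is \emph{extreme} if there is no $g\ne1$ for which $xg$ and $xg^{-1}$ both lie in $F$. The group is \emph{diffuse} if every non-empty finite subset has an extreme point. It has \emph{unique products} if, for all non-empty finite $A,B\subset G$, some element can be written as $ab$ with $a\in A$ and $b\in B$ in exactly one way. One has
\[\text{left-orderable}\ \Longrightarrow\ \text{diffuse}\ \Longrightarrow\ \text{unique products}\ \Longrightarrow\ \text{torsion-free};\]
see \cite{Bowditch,KR} for background. Dunfield showed that the first implication cannot be reversed, even for closed hyperbolic three-manifold groups \cite[Appendix]{KR}. The L-space conjecture predicts that the fundamental group of an L-space is not left-orderable \cite{BGW}, and Li and Watson proved this for genus one open books with connected binding \cite{LW}. We strengthen their conclusion.

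\begin{theorem}\label{thm:main}
Suppose that the closed, connected, orientable three-manifold $Y$ has a genus one open book with connected binding, and that $\pi_1(Y)\ne1$. If $Y$ is an L-space then $\pi_1(Y)$ is not diffuse.
\end{theorem}

Here an L-space is a rational homology sphere with $\rk\HFhat(Y)=|H_1(Y;\bZ)|$. As in \cite{LW}, we start from Baldwin's description of these L-spaces as two-fold branched covers $\Br(L)$ of closed three-braids $L$ (see Section \ref{sec:Baldwin}). The argument of \cite{LW} compares generators in a total order, and no invariant total order is available to us. Its replacement is the following fact: a diffuse group generated by a finite set with only two extreme points, one of them the identity, carries a bi-invariant \emph{partial} order that controls the set (see Section \ref{sec:Bowditch}). Wada's presentation supplies two such sets, one from each side of the projection plane, and the resulting inequalities are incompatible (see Section \ref{sec:Wada}). This applies to many links besides closed three-braids. Write $\Delta^2=(\si_1\si_2)^3$ for the full twist.

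\begin{theorem}\label{thm:links}
Let $L$ be a link of one of the following two kinds.
\begin{itemize}
\item[(a)] $L$ has a connected alternating diagram.
\item[(b)] $L$ is the closure of $\Delta^2\si_2^{-1}T$, where $T$ is a tangle diagram with three ends at the top and three at the bottom, the closure of $\si_2^{-1}T$ is a connected alternating diagram, and no connected component of $T$ has the top middle and top right ends as its only ends.
\end{itemize}
Then $\pi_1(\Br(L))$ is either trivial or not diffuse.
\end{theorem}

The last condition in (b) holds whenever the displayed crossing $\si_2^{-1}$ is not nugatory. The remaining manifolds on Baldwin's list are Seifert fibred, and for Seifert fibred spaces we go one step further along the chain of implications (see Section \ref{sec:Seifert}).

\begin{theorem}\label{thm:Seifert}
A closed, connected, orientable Seifert fibred space $Y$ with $\pi_1(Y)\ne1$ is an L-space if and only if $\pi_1(Y)$ does not have unique products.
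\end{theorem}

Boyer and Hu proved the converse of the theorem of Li and Watson for irreducible manifolds, and with it the L-space conjecture for this class \cite{BH}. Theorem \ref{thm:main} adds a fourth condition to their equivalence.

\begin{corollary}
Let $Y\ne S^3$ be closed, orientable and irreducible, with a genus one open book with connected binding. The following are equivalent: $Y$ is not an L-space; $Y$ has a co-orientable taut foliation; $\pi_1(Y)$ is left-orderable; $\pi_1(Y)$ is diffuse.
\end{corollary}

T.~Li has extended the theorem of \cite{LW} to all manifolds of Heegaard genus two, by constructing taut foliations from left-orders \cite{Li}. Theorem \ref{thm:main} is not a consequence of this, nor of the full L-space conjecture, and it does not extend to all L-spaces. Indeed, the Seifert--Weber dodecahedral space is an L-space by work of Lin and Lipnowski \cite{LL}. Its injectivity radius is known to be $0.996\ldots$, and a closed hyperbolic manifold of injectivity radius greater than $\log(1+\sqrt2)=0.881\ldots$ has diffuse fundamental group \cite{Bowditch}.

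Kionke and Raimbault found by computer that the group of the Weeks manifold is not diffuse \cite{KR}. Theorem \ref{thm:main} gives infinitely many hyperbolic examples, among them the Fibonacci manifolds, which are the covers of the closures of $(\si_1\si_2^{-1})^n$ for $n\ge4$ \cite{HKM}. Torsion-free groups without unique products were first constructed by Rips and Segev \cite{RS}. Promislow's example \cite{Promislow}, in which Gardam later disproved the unit conjecture \cite{Gardam}, is the group of the flat L-space given by $n=3$; see also \cite{Carter,NS}. Theorem \ref{thm:Seifert} includes this example and strengthens the characterization of Seifert fibred L-spaces by non-left-orderability \cite{BGW}. It is natural to ask whether unique products fail for every $Y$ in Theorem \ref{thm:main}. We prove this only when $Y$ is Seifert fibred, and we do not know the answer in general.

\section{On Baldwin's classification}\label{sec:Baldwin}

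We read braids from top to bottom, and in $\si_i$ the strand entering in position $i+1$ passes over. Thus, in both $\si_1$ and $\si_2^{-1}$, it is the strand entering in the middle that passes over. The opposite convention replaces each link by its mirror image, which does not affect $\pi_1(\Br(L))$.

\begin{theorem}[Baldwin {\cite[Theorem 4.1]{Baldwin}}]\label{thm:Baldwin}
An L-space with a genus one open book with connected binding is homeomorphic to $\Br(L)$, where $L$ is the closure of one of the following braids:
\begin{itemize}
\item[(1)] $\Delta^{2d}W$, where $d\in\{-1,0,1\}$ and $W$ is a word in the letters $\si_1$ and $\si_2^{-1}$ in which both occur;
\item[(2)] $\Delta^{2d}\si_2^m$, where $d=\pm1$ and $m\in\bZ$;
\item[(3)] $\Delta^{2d}\si_1^m\si_2^{-1}$, where $d\in\{-1,0,1,2\}$ and $m\in\{-1,-2,-3\}$.
\end{itemize}
\end{theorem}

The manifolds arising from types (2) and (3) are Seifert fibred \cite[Section 1]{LW}. For type (1) we will use the identity
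\begin{equation}\label{eq:braid}
\Delta^2\si_2^{-1}=\si_1^2\si_2\si_1^2,
\end{equation}
a form of which also appears in \cite[Section 3]{LW}.

\section{On Bowditch's extreme points}\label{sec:Bowditch}

A point $x\in F$ fails to be extreme exactly when $xy^{-1}x\in F$ for some $y\in F\setminus\{x\}$. It follows that the maps $x\mapsto uxv$ and $x\mapsto x^{-1}$ carry extreme points to extreme points. Note also that an extreme point of $F$ is extreme in every subset of $F$ containing it.

For $x,y\in G$, define the \emph{interval} $I(x,y)=I(y,x)$ to be the union of all finite sets that contain $x$ and $y$ and have no extreme point outside $\{x,y\}$. The union of two such sets is again such a set.

\begin{proposition}\label{prp:order}
Let $G$ be a diffuse group that is generated by $I(1,h)$ for some $h\in G$. Then $G$ has a partial order, invariant under left and right multiplication, such that $1\le h$ and
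\[x\le y\ \text{ and }\ w\in I(x,y)\quad\Longrightarrow\quad x\le w\le y.\]
\end{proposition}

We need two lemmas. The first is due to Linnell and Witte Morris \cite[Proposition 6.2]{LWM}.

\begin{lemma}\label{lem:two}
In a diffuse group, every finite set with at least two elements has at least two extreme points.
\end{lemma}

\begin{proof}
Suppose that $F$ has just one extreme point, which after translation is $1$. No element other than $1$ is extreme in $F\cup F^{-1}$. If $F$ contains some $f\ne1$ then $1$ is not extreme in this set either, a contradiction.
\end{proof}

\begin{lemma}\label{lem:interval}
Intervals have the following properties.
\begin{itemize}
\item[(i)] $uI(x,y)v=I(uxv,uyv)$ and $I(x,y)^{-1}=I(x^{-1},y^{-1})$.
\item[(ii)] If $x',y'\in I(x,y)$ then $I(x',y')\subset I(x,y)$.
\item[(iii)] $h^j\in I(1,h^n)$ for $0\le j\le n$.
\item[(iv)] If $G$ is diffuse and $e,e^{-1}\in I(1,h)$, then $e=1$.
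\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the remarks above, and (iii) from the set $\{1,h,\ldots,h^n\}$.

For (ii), choose a finite set $F\ni x,y,x',y'$ with no extreme point outside $\{x,y\}$. Let $F'$ be any of the finite sets whose union is $I(x',y')$. An extreme point of $F\cup F'$ that lies in $F'$ is $x'$ or $y'$. So every extreme point of $F\cup F'$ lies in $F$, and is therefore $x$ or $y$. Hence $F'\subset I(x,y)$.

For (iv), choose a finite set $F\ni 1,h,e,e^{-1}$ with no extreme point outside $\{1,h\}$. If $e\ne1$ then $1$ is not extreme in $F$, contrary to Lemma \ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:order}]
By (ii) and (iii) the sets $I_n=I(1,h^n)$, $n\ge1$, increase with $n$. Let $P$ be their union. By (iv), $P\cap P^{-1}=\{1\}$. By (ii),
\begin{equation}\label{eq:convex}
I(1,k)\subset P\quad\text{for every }k\in P.
\end{equation}

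If $e,f\in I_n$ then $ef\in I(e,eh^n)$. Here $e\in I_{2n}$ and $eh^n\in I(h^n,h^{2n})\subset I_{2n}$, so $ef\in I_{2n}$. Thus $P$ is closed under multiplication.

Next let $e,f\in I_n$. By (i), $h^ne^{-1}$ and $e^{-1}h^n$ lie in $I_n$. Hence $eh^ne^{-1}$ and $e^{-1}h^ne$ lie in $P$. Since
\[efe^{-1}\in I(1,eh^ne^{-1})\quad\text{and}\quad e^{-1}fe\in I(1,e^{-1}h^ne),\]
both of these elements lie in $P$, by \eqref{eq:convex}. As $I_1$ generates $G$, the set $P$ is invariant under conjugation.

Therefore setting $x\le y$ when $x^{-1}y\in P$ defines a bi-invariant partial order with $1\le h$. If $x\le y$ and $w\in I(x,y)$, then $x^{-1}w$ and $w^{-1}y$ lie in $I(1,x^{-1}y)$ by (i), and so they lie in $P$.
\end{proof}

\section{On Wada's presentation}\label{sec:Wada}

Regard a link or tangle diagram as a four-valent plane graph. A \emph{colouring} by a group $G$ assigns an element of $G$ to each edge so that, at every crossing, the two over-edges have the same colour $x$ and the two under-edges have colours $y$ and $xy^{-1}x$ for some $y$. The following description of $\pi_1(\Br(L))$ goes back to Wada \cite{Wada}; it was applied to left-orders in \cite{BGW}.

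Let $D$ be a diagram of $L$, and let $O$ be the quotient of $\pi_1(S^3\setminus L)$ by the squares of the meridians. Then $G=\pi_1(\Br(L))$ is the index two subgroup of $O$ consisting of words of even length in the meridians. With base point above the projection plane, the Wirtinger generators give an involution $m_e\in O$ for each edge $e$. Fix one of them, $m_*$. The Wirtinger relations say that $c(e)=m_*m_e$ is a colouring of $D$ by $G$, and
\begin{equation}\label{eq:generate}
\text{the elements }c(e)^{-1}c(f)=m_em_f\text{ generate }G.
\end{equation}

Now move the base point below the plane, along a path through the unbounded region. The Wirtinger generators seen from below give involutions $m'_e\in O$. Then $c'(e)=m_*m'_e$ is a colouring of the diagram $D'$ obtained from $D$ by switching every crossing.

\begin{lemma}\label{lem:sides}
Suppose that an arc starting in the unbounded region crosses three edges in succession. Let their colours under $c$ be $p,q,r$, and under $c'$ be $p',q',r'$. Then $r'^{-1}q'$ is conjugate in $G$ to $r^{-1}q$.
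\end{lemma}

\begin{proof}
If the three meridians are $m_1,m_2,m_3$, then $m_2'=m_1m_2m_1$ and $m_3'=m_1m_2m_3m_2m_1$. Hence
\[r'^{-1}q'=m_3'm_2'=m_1m_2m_3m_1=(m_1m_2)(m_3m_2)(m_1m_2)^{-1},\]
while $r^{-1}q=m_3m_2$.
\end{proof}

Call an orientation of the edges of a diagram \emph{coherent} if, at every crossing, the over-edges point towards the crossing and the under-edges point away from it. A connected alternating link diagram has a coherent orientation, namely the boundary orientation of the regions of one colour in the checkerboard shading. An end of an oriented tangle diagram is \emph{incoming} or \emph{outgoing} according as its edge points into or out of the tangle.

\begin{lemma}\label{lem:count}
Consider a coloured, coherently oriented link or tangle diagram, and let $x$ be an extreme point of a finite set containing all the colours. The number of incoming ends of colour $x$ is at most the number of outgoing ends of colour $x$. If equality holds, the edges of colour $x$ form a union of connected components of the diagram.
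\end{lemma}

\begin{proof}
If the over-edges at a crossing have colour $x$ then so do the under-edges, because $x$ is extreme. At each crossing, count the edges of colour $x$ pointing away, minus those pointing towards it. This number is non-negative, and it vanishes only if all or none of the four edges have colour $x$. Its sum over all crossings is the number of outgoing ends of colour $x$ minus the number of incoming ones.
\end{proof}

Part (a) of Theorem \ref{thm:links} is a sharpened reading of the proof in \cite{BGW} that these groups are not left-orderable.

\begin{proof}[Proof of Theorem \ref{thm:links}(a)]
If $G$ is diffuse, the set of colours of the alternating diagram has an extreme point $x$. The diagram is connected and has no ends, so by Lemma \ref{lem:count} every edge has colour $x$. By \eqref{eq:generate}, $G$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}(b)]
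Suppose that $G=\pi_1(\Br(L))$ is diffuse; we show that it is trivial. By \eqref{eq:braid}, $L$ has the diagram $D$ obtained by closing $\si_2\,\si_1^2\,T\,\si_1^2$, with the closing arcs on the right. It is connected, since the closure of $\si_2^{-1}T$ is. Mark four horizontal levels, in the cyclic order
\[\text{level }3\ \xrightarrow{\ \si_2\ }\ \text{level }0\ \xrightarrow{\ \si_1^2\ }\ \text{level }1\ \xrightarrow{\ T\ }\ \text{level }2\ \xrightarrow{\ \si_1^2\ }\ \text{level }3.\]
Let $(p_i,q_i,r_i)$ and $(p'_i,q'_i,r'_i)$ be the colours of the three strands at level $i$, from left to right, under $c$ and $c'$ respectively. Put
\[g_i=p_i^{-1}q_i,\qquad \la_i=r_i^{-1}q_i,\qquad \la_i'=r_i'^{-1}q_i'.\]
By Lemma \ref{lem:sides}, $\la_i'$ is conjugate to $\la_i$.

{\bf Step 1:} the relations near the full twist.

The colouring rule gives
\begin{align*}
(p_1,q_1,r_1)&=(p_0g_0^2,\ q_0g_0^2,\ r_0),\\
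(p_3,q_3,r_3)&=(p_2g_2^2,\ q_2g_2^2,\ r_2),\\
(p_0,q_0,r_0)&=(p_3,\ r_3,\ r_3q_3^{-1}r_3).
\end{align*}
Hence $g_1=g_0$, $g_2=g_3$ and $\la_0=\la_3$. Writing $\la=\la_0$, we also have
\[g_3=g_0\la,\qquad r_0^{-1}q_3=\la^2,\qquad \la_1=\la g_0^2,\qquad \la_2=\la g_3^{-2}.\]
Substituting $\la=g_0^{-1}g_3$ gives $\la_2=(g_3g_0)^{-1}$ and $\la_1=g_0^{-1}g_3g_0^2$, so that
\begin{equation}\label{eq:conj}
\la_1=g_0^{-1}\la_2^{-1}g_0.
\end{equation}

{\bf Step 2:} two sets with two extreme points.

In the coherent orientation of the closure of $\si_2^{-1}T$, the three strands above and below the displayed crossing point up, down and up. The crossing $\si_1$ is coherent with these directions as well. We therefore obtain a coherent orientation of the four-ended tangle $S$ formed by deleting the crossing $\si_2$ from $D$. Its outgoing ends are the right strand at level $0$ and the middle strand at level $3$. Since $D$ is connected, every component of $S$ has an end.

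Let $R$ be the set of values of $c$. If $R$ had an extreme point $x\notin\{r_0,q_3\}$, then by Lemma \ref{lem:count} the edges of colour $x$ would form a non-empty union of components of $S$ without ends. This is impossible, so
\[R\subset I(r_0,q_3).\]
Switching all crossings reverses the coherent orientation. The same argument, applied to $D'$, shows that the set $R'$ of values of $c'$ satisfies
\[R'\subset I(r_3',q_0').\]

{\bf Step 3:} $\la_1=\la_2=1$.

By \eqref{eq:generate}, the set $r_0^{-1}R\subset I(1,\la^2)$ generates $G$. Let $\le$ be the order given by Proposition \ref{prp:order} with $h=\la^2$. Then $r_0\le q_3$, and so
\begin{equation}\label{eq:between}
r_0\le x\le q_3\quad\text{for all }x\in R.
\end{equation}
Taking $x=q_0$ gives $\la\ge1$. Taking $x=q_1$ gives $\la_1\ge1$, since $r_1=r_0$.

In $D'$, the middle strand at level $3$ passes over the deleted crossing, so $q_3'=r_0'$. Thus $r_3'^{-1}q_0'=\la_3'\la_0'$ is a product of two conjugates of $\la$, and $r_3'\le q_0'$. By Proposition \ref{prp:order}, every element of $R'$ is at least $r_3'=r_2'$. In particular $\la_2'\ge1$, and hence $\la_2\ge1$. Now \eqref{eq:conj} forces $\la_1=\la_2=1$.

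{\bf Step 4:} $G$ is trivial.

Put $x=r_0$, so that $q_1=r_1=x$. By \eqref{eq:between}, $x$ is the least element of $R$, and therefore an extreme point of $R$. We apply Lemma \ref{lem:count} to $T$. Its outgoing ends have colours $p_1$, $r_1$ and $q_2$, and its incoming top middle end has colour $q_1=x$. Suppose that neither $p_1$ nor $q_2$ equals $x$. Then equality holds in the lemma, and the edges of colour $x$ form a union of components of $T$ whose only ends are the top middle and top right ones. This is excluded by hypothesis.

If $p_1=x$ then $g_0=g_1=1$, so $\la=\la_1=1$. If $q_2=x$ then $q_0=r_3=r_2=q_2=r_0$, since $\la_2=1$, and again $\la=1$. In either case $q_3=r_0\la^2=r_0$. By \eqref{eq:between}, $R$ is a single point, and $G$ is trivial by \eqref{eq:generate}.
\end{proof}

\section{On Seifert fibred spaces}\label{sec:Seifert}

A Seifert fibred space that is not an L-space has left-orderable fundamental group \cite{BGW}, and this group therefore has unique products. A Seifert fibred rational homology sphere fibres over $S^2$ or $\mathbb{R}P^2$. So Theorem \ref{thm:Seifert} follows from Propositions \ref{prp:sphere} and \ref{prp:projective} below.

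Let $G$ be a torsion-free group and let $1\ne z\in G$. Call $s\in G$ a \emph{root} of $z$ if $s^n=z$ for some $n\ge1$. Every root commutes with $z$. Given roots $s_1,\ldots,s_k$ with $s_i^{n_i}=z$, set
\[J_i=\{1,s_i,\ldots,s_i^{n_i}\},\qquad A=J_k\cdots J_2J_1,\qquad B=J_1J_2\cdots J_k.\]
Segments of cyclic subgroups are also the building blocks of the sets in \cite{RS}. Here they are nested symmetrically about the middle of the product.

\begin{lemma}\label{lem:nested}
Every element of $AB$ other than $1$ and $z^{2k}$ can be written as $ab$, with $a\in A$ and $b\in B$, in at least two ways.
\end{lemma}

\begin{proof}
Write $a=s_k^{u_k}\cdots s_1^{u_1}$ and $b=s_1^{v_1}\cdots s_k^{v_k}$ with $0\le u_i,v_i\le n_i$. Suppose first that $0<u_i+v_i<2n_i$ for some $i$, and take the least such $i$. In the product $ab$, the part lying between $s_i^{u_i}$ and $s_i^{v_i}$ is a power of $z$, so it commutes with $s_i$. One of the pairs $(u_i+1,v_i-1)$ and $(u_i-1,v_i+1)$ is in the allowed range. Substituting it changes $a$ but not $ab$.

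If there is no such $i$, then $a=b=z^j$ with $0\le j\le k$. For $0<j<k$ we have the second expression $ab=z^{j+1}z^{j-1}$.
\end{proof}

\begin{lemma}\label{lem:roots}
If $G$ has unique products and $z$ is central, then $G$ has a bi-invariant partial order in which every root of $z$ is greater than $1$.
\end{lemma}

\begin{proof}
The set of roots of $z$ is invariant under conjugation, so it suffices to show that no non-empty product of roots is trivial. Suppose that $s_1\cdots s_k=1$, and form $A$ and $B$ from these roots. Since $zs_i^{-1}\in J_i$, the factorizations
\[1=s_1\cdot(s_2\cdots s_k),\qquad z^{2k}=(z^ks_k^{-1}\cdots s_2^{-1})\cdot(z^ks_1^{-1})\]
have first factor in $A$ and second factor in $B$. They differ from $1\cdot1$ and $z^k\cdot z^k$. By Lemma \ref{lem:nested}, $AB$ contains no unique product, a contradiction.
\end{proof}

The next lemma is an analogue, for partially ordered groups, of the rotation number inequality of Jankins, Neumann and Naimi \cite{JN,Naimi}.

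\begin{lemma}\label{lem:Farey}
Let $G$ have a bi-invariant partial order and let $z\in G$ be central. Let $a,b,m,n$ be integers with $2\le m<n$ and $bm-an=1$. Then there are no $x,w\in G$ such that $w>1$, some positive power of $x$ is central, and
\[x^m\ge z^a,\qquad (wx)^n\le z^b,\qquad w^{m+n}\ge z.\]
\end{lemma}

\begin{proof}
Suppose that there are, and put $v=wx$. Since $v\ge x$, we have
\begin{equation}\label{eq:step}
v^j\ge wx^j\quad\text{for all }j\ge1.
\end{equation}
In particular $v^m\ge wz^a$. For $1\le i\le n-1$, write $im=ln+d$ with $0<d<n$. We claim that
\begin{equation}\label{eq:induction}
v^d\ge w^{i+l}z^{ia-lb}.
\end{equation}
The case $i=1$ has just been noted. Assume \eqref{eq:induction} for some $i<n-1$, and denote its right side by $u$. As $m$ and $n$ are coprime, $d+m\ne n$. If $d+m<n$, then $v^{d+m}\ge uwz^a$, which is the claim for $i+1$. If $d+m>n$, put $j=n-d$, so that $0<j<m$. By \eqref{eq:step},
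\[x^{-j}\ge v^{-j}w=v^dv^{-n}w\ge uwz^{-b}.\]
Hence $v^{m-j}\ge wx^{-j}x^m\ge uw^2z^{a-b}$, which is again the claim for $i+1$.

For $i=n-1$ we have $l=m-1$ and $d=n-m$, and \eqref{eq:induction} reads
\[v^{n-m}\ge w^{m+n-2}z^{b-a-1}\ge w^{-2}z^{b-a}.\]
Together with $v^n\le z^b$, this gives $v^m\le w^2z^a$. On the other hand, since $m\ge2$,
\[v^m\ge wxwx^{m-1}\ge w(xwx^{-1})z^a.\]
Thus $xwx^{-1}\le w$. The sequence $x^iwx^{-i}$ is then both non-increasing and periodic, so $x$ commutes with $w$. Consequently
\[w^{mn}z^{an}\le v^{mn}\le z^{bm}=z^{an+1},\]
and $w^{mn}\le z\le w^{m+n}$. This is impossible, since $w>1$ and $mn>m+n$.
\end{proof}

If $Y$ fibres over $S^2$ with $k$ exceptional fibres, listed in any order, then
\begin{equation}\label{eq:Seifert}
\pi_1(Y)=\langle q_1,\ldots,q_k,z\mid z\text{ central},\ q_i^{\alpha_i}=z^{\beta_i},\ q_1\cdots q_k=z^e\rangle,
\end{equation}
where $0<\beta_i<\alpha_i$ are coprime. Put $r_i=\beta_i/\alpha_i$. We use the existence half of the classification of horizontal foliations, together with the fact that an L-space has no such foliation.

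\begin{theorem}[{\cite{EHN,JN,Naimi}; see \cite{BRW,LS}}]\label{thm:horizontal}
Let $k\ge3$. Suppose either that $2\le e\le k-2$, or that $e=1$ and there are coprime integers $0<c<M$ with
\[r_1<\frac cM,\qquad r_2<1-\frac cM,\qquad r_i<\frac1M\quad\text{for }i\ge3.\]
Then $Y$ has a co-orientable foliation transverse to the fibres, and is not an L-space.
\end{theorem}

\begin{proposition}\label{prp:sphere}
If $Y$ is an L-space that is Seifert fibred over $S^2$, and $\pi_1(Y)\ne1$, then $\pi_1(Y)$ does not have unique products.
\end{proposition}

\begin{proof}
Suppose that $G=\pi_1(Y)$ has unique products. Then $G$ is torsion-free. Hence $k\ge3$, as otherwise $G$ is finite cyclic, and $z\ne1$, as otherwise $G$ is generated by torsion. Replacing $z$ by $z^{-1}$ and $q_i$ by $q_iz^{-1}$ changes $(e,r_i)$ to $(k-e,1-r_i)$. By Theorem \ref{thm:horizontal} we may therefore assume that $e\le1$. List the fibres so that $r_1,r_2\ge r_3\ge\cdots\ge r_k$.

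Give $G$ the order of Lemma \ref{lem:roots}. Since $\alpha_i$ and $\beta_i$ are coprime, there is $s_i\in\langle q_i,z\rangle$ with $s_i^{\alpha_i}=z$ and $s_i^{\beta_i}=q_i$. Thus $q_i>1$ and $z>1$, and
\begin{equation}\label{eq:powers}
q_i^m\ge z^a\quad\text{whenever }mr_i\ge a.
\end{equation}
The last relation in \eqref{eq:Seifert} now shows that $e=1$ and $q_1q_2q_3\le z$.

In particular $q_1<zq_2^{-1}$. Raising this to the power $N=\alpha_1\alpha_2$ gives $z^{Nr_1}<z^{N-Nr_2}$, so $r_1<1-r_2$. Let $c/M$ be a fraction of least denominator in the open interval $(r_1,1-r_2)$. By Theorem \ref{thm:horizontal}, $r_3\ge1/M$. Hence $r_1,r_2\ge1/M$, and so $2\le c\le M-2$.

Let $a/m<c/M<b/n$ be the Farey parents of $c/M$, so that
\[a+b=c,\qquad m+n=M,\qquad bm-an=1.\]
Their denominators are less than $M$, so $a/m\le r_1$ and $b/n\ge1-r_2$. If $m=1$ then $c=1$, and if $n=1$ then $c=M-1$. Thus $m,n\ge2$, and $m\ne n$ by coprimality. Listing the first two fibres in the opposite order exchanges $m$ and $n$, so we may assume that $m<n$.

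Put $x=q_1$ and $w=q_3$. By \eqref{eq:powers} we have $x^m\ge z^a$, $q_2^n\ge z^{n-b}$ and $w^{m+n}\ge z$. Conjugating the inequality $q_1q_2q_3\le z$ gives $wx\le zq_2^{-1}$, whence $(wx)^n\le z^b$. This contradicts Lemma \ref{lem:Farey}.
\end{proof}

For the non-orientable base we add an outer layer to the sets $A$ and $B$. It is modelled on the pattern of cancellation in Promislow's example \cite{Promislow}.

\begin{proposition}\label{prp:projective}
If the closed orientable manifold $Y$ is Seifert fibred over $\mathbb{R}P^2$, then $\pi_1(Y)$ does not have unique products.
\end{proposition}

\begin{proof}
We may assume that $G=\pi_1(Y)$ is torsion-free. It is generated by $y,z,q_1,\ldots,q_k$, with relations
\[yzy^{-1}=z^{-1},\qquad [q_i,z]=1,\qquad q_i^{\alpha_i}=z^{\beta_i},\qquad y^2q_1\cdots q_k=z^e.\]
As $G$ maps onto $\bZ/2$ and is torsion-free, $z\ne1$. Each $q_i$ is a power of a root of $z$, so $y^2$ and $y^{-2}$ are words in roots of $z$ and their inverses.

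List the roots occurring in these two words, in order, as $s_1,\ldots,s_c$. Since $s_i$ and $zs_i^{-1}$ lie in $J_i$, each $g\in\{1,y^2,y^{-2}\}$ satisfies $gz^t\in J_1\cdots J_c$ for some $0\le t\le c$. Put $K=4c$, extend the list by $s_i=z$ for $c<i\le K$, and form $A$ and $B$ from the extended list. Then $AB$ contains $gz^j$ for $c\le j\le2K-2c$.

Replace $A$ by $z^{-K}A$. By Lemma \ref{lem:nested}, the only possible unique products in $AB$ are now $z^{\pm K}$, and
\begin{equation}\label{eq:slab}
gz^j\in AB\setminus\{z^{\pm K}\}\quad\text{for }g\in\{1,y^{2},y^{-2}\}\text{ and }|j|\le2c.
\end{equation}
Here $gz^j\ne z^{\pm K}$ because no non-trivial power of $z$ commutes with $y$. Set
\[X=\{z^c,\ z^cy,\ z^{-c},\ z^{-c}y^{-1}\},\qquad X'=\{z^c,\ y^{-1}z^c,\ z^{-c},\ yz^{-c}\}.\]
We show that the pair of sets $XA$, $BX'$ has no unique product.

An element $xsx'$ with $x\in X$, $x'\in X'$ and $s\in AB\setminus\{z^{\pm K}\}$ has two factorizations, because $s$ does. It remains to treat $s=z^{\pm K}$. For $x=z^{\epsilon c}y^i$ and $x'=y^lz^{\epsilon'c}$ we have
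\[xz^jx'=z^{\eta+(-1)^ij}y^{\nu},\qquad\text{where }\nu=i+l\text{ and }\eta=(\epsilon+(-1)^\nu\epsilon')c.\]
Thus $\eta\in\{0,\pm2c\}$ and $|\nu|\le2$. The pairs $(x,x')$ with $\eta\ne0$ are the following.
\[\begin{array}{c|c|ll}
\eta&\nu&\multicolumn{2}{c}{(x,x')}\\ \hline
2c&0&(z^c,\ z^c)&(z^cy,\ y^{-1}z^c)\\
2c&1&(z^c,\ yz^{-c})&(z^cy,\ z^{-c})\\
-2c&0&(z^{-c},\ z^{-c})&(z^{-c}y^{-1},\ yz^{-c})\\
-2c&-1&(z^{-c},\ y^{-1}z^c)&(z^{-c}y^{-1},\ z^c)
\end{array}\]
Write the element in question as $xsx'=z^{\eta+\theta K}y^\nu$ with $\theta=\pm1$.

If $\eta=2\theta c$, then $(x,x')$ occurs in the table, and the other pair in its row yields the same element with middle factor $z^{K}$ or $z^{-K}$. The two factorizations are different: $A$ centralizes $z$, so one left factor commutes with $z$ and the other inverts it.

If $\eta\ne2\theta c$, take a pair $(x_1,x_1')$ from the row with $\eta_1=2\theta c$ and $\nu_1\equiv\nu\pmod2$. Then $xsx'=x_1gz^jx_1'$, where $g=y^{\nu-\nu_1}\in\{1,y^2,y^{-2}\}$ and
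\[|j|=|\eta-\eta_1+\theta K|\in\{0,2c\}.\]
By \eqref{eq:slab}, this element is of the kind already treated.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:Baldwin}, $Y=\Br(L)$, where $L$ is the closure of a braid of type (1), (2) or (3). For types (2) and (3), $Y$ is Seifert fibred. By Theorem \ref{thm:Seifert}, $\pi_1(Y)$ does not have unique products, and so it is not diffuse. There remain the braids $\Delta^{2d}W$ of type (1).

{\bf Case 1:} $d=0$.

Both $\si_1$ and $\si_2^{-1}$ occur in $W$, so its closure is a connected alternating diagram. Theorem \ref{thm:links}(a) applies.

{\bf Case 2:} $d=1$.

Since $\Delta^2$ is central, we may permute $W$ cyclically and write $W=\si_2^{-1}T$. The closure of $\si_2^{-1}T$ is connected and alternating. As $T$ is a braid, each of its components has ends at both the top and the bottom. Theorem \ref{thm:links}(b) applies.

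{\bf Case 3:} $d=-1$.

The automorphism $\si_1\mapsto\si_2^{-1}$, $\si_2\mapsto\si_1^{-1}$ replaces a closed three-braid by its mirror image. It sends $\Delta^{-2}$ to $\Delta^2$, and $W$ to a word of the same kind. This reduces to Case 2.

In each case $\pi_1(Y)$ is trivial or not diffuse, and it is non-trivial by hypothesis. \qed

\end{document}
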